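\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{remark}[para]{\bf Remark}

\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}

\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Qpx}{\mathbb Q_p^\times}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\ovE}{{\overline E}}
\newcommand{\opsi}{{\overline\psi}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[Restriction to $SL_2(\Qp)$ and Colmez' functor]{Restriction of $p$-adic Banach space representations to $SL_2(\Qp)$ via Colmez' functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

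\begin{abstract}
Let $\Pi$ be the unitary Banach space representation of $GL_2(\Qp)$ which corresponds to an absolutely irreducible two-dimensional Galois representation $\psi$. We give a short proof of the theorem of Ban and Strauch that describes $\Pi|_{SL_2(\Qp)}$ in terms of the centralizer $S_\opsi$ of the projective image of $\psi$. The multiplicities $m_j$ in the restriction satisfy $\sum m_j^2=|S_\opsi|$ and $\sum m_j\le\dim\psi=2$. We derive the inequality from the definition of Colmez' functor, in the same way for all $p$ and without determining the reduction of $\Pi$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\addtocounter{subsection}{1}

In this paper we give a short proof of the theorem of Ban and Strauch \cite{BS} on the restriction of non-ordinary unitary Banach space representations from $G=GL_2(\Qp)$ to $H=SL_2(\Qp)$. The prime $p$ is arbitrary, and the coefficient field $E$ is a finite extension of $\Qp$.

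Let $\cG_\Qp$ be the absolute Galois group of $\Qp$. The $p$-adic Langlands correspondence \cite{Col,CDP} assigns to each absolutely irreducible $\psi:\cG_\Qp\to GL_2(E)$ an absolutely irreducible admissible unitary Banach space representation $\Pi(\psi)$ of $G$. Write $\opsi$ for the composite of $\psi$ with $GL_2(E)\to PGL_2(\ovE)$, and $S_\opsi\subset PGL_2(\ovE)$ for the centralizer of its image. Put
\[
   X(\psi)=\{\chi:\cG_\Qp\to\ovE^\times \mid \chi\otimes\psi\cong\psi \text{ over } \ovE\}.
\]
Recall that $\psi$ is \emph{triply-imprimitive} if this group of characters has order four.

\begin{theorem}[{\cite[Theorem 3.3.4]{BS}}; see Theorem~\ref{Main}]\label{MainIntr}
Suppose that $\psi:\cG_\Qp\to GL_2(E)$ is continuous and absolutely irreducible, and put $\Pi=\Pi(\psi)$. The following hold after a suitable finite extension of $E$.
\begin{enumerate}
\item[(i)] $\Pi|_H$ is a direct sum of $r$ absolutely irreducible representations, where $r=1$ or $r=2$.
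\item[(ii)] The group $S_\opsi$ has order $1$, $2$, or $4$.
\item[(iii)] When $\psi$ is not triply-imprimitive, the summands are pairwise inequivalent and $r=|S_\opsi|$.
\item[(iv)] When $\psi$ is triply-imprimitive, $S_\opsi$ has order $4$ and $\Pi|_H\cong\pi\oplus\pi$ with $\pi$ absolutely irreducible.
\end{enumerate}
\end{theorem}

The central step in \cite{BS} is the bound $r\le2$. It is obtained there from the description of the reduction of $\Pi$ modulo $p$ in \cite[1.4, 2.14]{CDP} and from Abdellatif's results on mod $p$ representations of $H$ \cite{Abd}. This leads to a supersingular case and five further cases, among which $p=2$, $p=3$, and $p\ge5$ behave differently. The bound is then combined with multiplicity formulas, proved by induction and Frobenius reciprocity together with the Schur lemma of \cite{DS}. Part (ii) is proved separately, by studying induced Galois representations.

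Our proof consists of two relations for the multiplicities $m_1,\dots,m_s$ of the distinct constituents of $\Pi|_H$, valid when $E$ is large enough:
\begin{equation}\label{two}
   \sum_j m_j^2=|S_\opsi|,\qquad\qquad \sum_j m_j\le\dim_E\psi=2 .
\end{equation}
All four assertions follow from them at once. The equality comes from diagonalizing the action of $G$ on $\End_H(\Pi)$ (Proposition~\ref{prop:end}). The new step is the proof of the inequality (Lemma~\ref{lem:rank} and Proposition~\ref{prop:bound}). By the definition of Colmez' functor, $\dim_E\psi$ is the rank of a certain module over the Iwasawa algebra of $\left(\begin{smallmatrix}1&\Zp\\0&1\end{smallmatrix}\right)$. This group lies in $H$, so a decomposition of $\Pi|_H$ induces a filtration of the module. One commutation relation shows that every graded piece has positive rank.

\begin{remark}
We take as given the construction of the correspondence, without which the theorem cannot be stated, and its compatibility with twists, which is also used in \cite{BS}. The precise statements are in Section~\ref{sec:recall}. Beyond what goes into these foundations, no classification of mod $p$ representations of $G$ or of $H$ is needed. No result of \cite{BS} is assumed.
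\end{remark}

\subsection{Acknowledgements}

The theorem is due to Ban and Strauch, who attribute the bound $r\le2$ to a comment of Emerton. From \cite{BS} we keep the ideas of comparing the self-twists of $\Pi$ and $\psi$ and of bounding $r$ modulo $p$. Lemmas~\ref{lem:ss} and~\ref{lem:S} are standard and also appear there. The eigenspace argument in Proposition~\ref{prop:end} is classical Clifford theory; compare \cite[Section 2]{GK}. Lemma~\ref{lem:rank} is modeled on the way uniqueness of Whittaker models gives multiplicity one for restrictions of smooth complex representations, cf.\ \cite{LL,GK}. The rank of a $(\varphi,\Gamma)$-module has been used to bound the length of mod $p$ representations of $GL_2$ by Breuil, Herzig, Hu, Morra, and Schraen \cite{BHHMS}.

\subsection{Notation}

We write $\cO_E$, $\varpi$, and $k$ for the ring of integers, a uniformizer, and the residue field of $E$. Representations and homomorphisms are continuous, and irreducibility is meant in the topological sense. A \emph{lattice} in a Banach space is an open bounded $\cO_E$-submodule. Pontryagin duality is denoted by $(\cdot)^\vee$.

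Let $Z$ be the center of $G$. The subgroup $ZH$ is open and normal, and the determinant identifies $G/ZH$ with the finite group $C=\Qpx/(\Qpx)^2$. By class field theory, $\widehat C=\Hom(C,\{\pm1\})$ is also the group of characters of $\cG_\Qp$ with trivial square. For $\chi\in\widehat C$ we abbreviate $(\chi\circ\det)\otimes\Pi$ to $\chi\otimes\Pi$. Finally, set
\[
   P^+=\begin{pmatrix}\Zp\setminus\{0\}&\Zp\\0&1\end{pmatrix},\qquad
   u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
   t=\begin{pmatrix}p^2&0\\0&1\end{pmatrix}.
\]
The completed group algebra of $u^{\Zp}$ over $k$ is $k[[T]]$, where $T=u-1$.

\section{Restrictions and their endomorphisms}

From now on $\psi$ and $\Pi=\Pi(\psi)$ are as in Theorem~\ref{MainIntr}.

\subsection{Admissible representations and Colmez' functor}\label{sec:recall}

We use the following published results.

\begin{para}\label{adm}
\emph{Admissibility} \cite[Section 3]{ST}. The admissible Banach space representations of a $p$-adic Lie group form an abelian category. Its subobjects are the closed invariant subspaces, its morphisms have closed image, and its objects satisfy the descending chain condition. In particular, a non-zero morphism between irreducible objects is an isomorphism. If $L$ is an invariant lattice in an admissible representation, then $L/\varpi L$ is smooth and has finite-dimensional invariants under every open subgroup.
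\end{para}

\begin{para}\label{corr}
\emph{The correspondence} \cite[0.17]{Col}, \cite[Sections 1.1 and 1.3]{CDP}. Colmez' functor $\bV$ is a covariant $E$-linear functor with values in finite-dimensional representations of $\cG_\Qp$. It is defined on the admissible unitary Banach space representations of $G$ which have a central character and a reduction of finite length. The representation $\Pi(\psi)$ is an absolutely irreducible object of this category, and $\bV(\Pi(\psi))\cong\psi$. Its formation commutes with finite extensions of $E$, and with twists \cite[III.13]{CD}:
\begin{equation}\label{twist}
   \Pi(\chi\otimes\psi)\cong\chi\otimes\Pi(\psi)\qquad(\chi\in\widehat C).
\end{equation}
\end{para}

\begin{para}\label{def}
\emph{The definition of $\bV$} \cite[IV.1 and IV.2.13]{Col}; see also \cite[Chapter III]{CD}. Let $\s$ be a smooth $k$-representation of $G$ of finite length with a central character. Choose any finite-dimensional $GL_2(\Zp)$-stable subspace $W$ which generates $\s$ under $G$, and let $M=\sum_{g\in P^+}gW$. The $(\varphi,\Gamma)$-module attached to $\s$ has underlying $k((T))$-vector space
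\[
   D(\s)=M^\vee[1/T].
\]
This space is finite-dimensional and independent of $W$. Up to duality and twist, $\bV(\s)$ corresponds to $D(\s)$ under Fontaine's equivalence, so the two have the same dimension.

The functor is defined similarly on $\cO_E$-torsion representations, where it is exact, and $\bV(\Pi)=E\otimes_{\cO_E}\varprojlim_n\bV(\Theta/\varpi^n\Theta)$ for a $G$-stable lattice $\Theta\subset\Pi$. By exactness, the limit is a free $\cO_E$-module with reduction $\bV(\Theta/\varpi\Theta)$. Thus
\begin{equation}\label{rank}
   \dim_{k((T))}D(\Theta/\varpi\Theta)=\dim_E\bV(\Pi)=2.
\end{equation}
\end{para}

\subsection{Semisimplicity and intertwining operators}

Since $Z$ acts on $\Pi$ by scalars, the groups $H$ and $ZH$ have the same invariant subspaces and the same intertwining operators. We apply \ref{adm} to the open subgroup $ZH$, for which $\Pi$ is admissible.

\begin{lemma}\label{lem:ss}
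We have $\Pi|_H=\pi_1\oplus\cdots\oplus\pi_r$, where the $\pi_i$ are closed irreducible subrepresentations which are $G$-translates of one another.
\end{lemma}

\begin{proof}
Take a minimal non-zero closed $ZH$-stable subspace $\pi$. It has finitely many translates $g\pi$, $g\in G/ZH$, and they are irreducible. Their sum is $G$-stable, and it is closed because it is the image of $\bigoplus g\pi\to\Pi$. So it equals $\Pi$. In an abelian category, a finite sum of simple subobjects is the direct sum of some of them.
\end{proof}

\begin{lemma}\label{lem:S}
We have $S_\opsi\cong X(\psi)\subset\widehat C$.
\end{lemma}

\begin{proof}
The class of $g\in GL_2(\ovE)$ lies in $S_\opsi$ exactly when $g\psi g^{-1}=\chi_g\otimes\psi$ for a character $\chi_g$. The homomorphism $S_\opsi\to X(\psi)$ given by $g\mapsto\chi_g$ is surjective by definition, and it is injective because $\psi$ is absolutely irreducible. Comparing determinants gives $\chi_g^2=1$.
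\end{proof}

\begin{proposition}\label{prop:end}
$\dim_E\End_H(\Pi)=|S_\opsi|$.
\end{proposition}

\begin{proof}
The conjugation action of $G$ on $\End_H(\Pi)$ factors through $C$, a finite group of exponent two. The decomposition into eigenspaces reads
\[
   \End_H(\Pi)=\bigoplus_{\chi\in\widehat C}\Hom_G(\Pi,\chi\otimes\Pi).
\]
By \ref{corr}, the functor $\bV$ gives linear maps
\[
   \Hom_G(\Pi,\chi\otimes\Pi)\longrightarrow\Hom_{\cG_\Qp}(\psi,\chi\otimes\psi).
\]
They are injective, because a non-zero element of the source is an isomorphism and is therefore sent to an isomorphism. The dimension of the target can be computed over $\ovE$. It is $1$ if $\chi\in X(\psi)$ and $0$ otherwise. In the first case $\psi\cong\chi\otimes\psi$ over $E$, so the source is non-zero by \eqref{twist}. Hence $\dim_E\End_H(\Pi)=|X(\psi)|$, and Lemma~\ref{lem:S} applies.
\end{proof}

\section{Decomposition under \texorpdfstring{$SL_2(\Qp)$}{SL2(Qp)}}

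\subsection{A bound on the number of constituents}

\begin{lemma}\label{lem:rank}
Let $\s$ be as in \ref{def}, and let $0=\s_0\subset\s_1\subset\cdots\subset\s_r=\s$ be $H$-stable subspaces. If $H$ acts non-trivially on every $\s_i/\s_{i-1}$, then
\[
   r\le\dim_{k((T))}D(\s).
\]
\end{lemma}

\begin{proof}
Proper normal subgroups of $H$ are central, so $u$ acts non-trivially on $\s_i/\s_{i-1}$. Pick $v_i\in\s_i$ with $(u-1)v_i\notin\s_{i-1}$. As $\s$ is smooth, we may choose the space $W$ in \ref{def} so that it contains $v_1,\dots,v_r$. The corresponding $k[[T]]$-module $M$ is filtered by the submodules $M\cap\s_i$, with graded pieces
\[
   Q_i=(M\cap\s_i)/(M\cap\s_{i-1}).
\]

The element $t=p\cdot\diag(p,p^{-1})$ lies in both $P^+$ and $ZH$. Hence $tM\subset M$ and $t\s_i=\s_i$ for all $i$. In particular $t^nv_i\in M\cap\s_i$ for all $n\ge0$. Since $k$ has characteristic $p$ and $t^nut^{-n}=u^{p^{2n}}$, we find
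\[
   T^{p^{2n}}\,t^nv_i=(u^{p^{2n}}-1)\,t^nv_i=t^n(u-1)v_i\notin\s_{i-1}.
\]
So no power of $T$ annihilates $Q_i$, and by duality none annihilates $Q_i^\vee$.

It follows that $Q_i^\vee[1/T]\ne0$. Otherwise the compact group $Q_i^\vee$ would be the increasing union of the closed subgroups $\ker T^n$. By Baire's theorem these would be open for large $n$, and by compactness one of them would be all of $Q_i^\vee$.

Duality and localization are exact, and therefore
\[
   \dim_{k((T))}M^\vee[1/T]=\sum_{i=1}^r\dim_{k((T))}Q_i^\vee[1/T]\ge r. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bound}
In Lemma~\ref{lem:ss} we have $r\le2$.
\end{proposition}

\begin{proof}
Fix a $G$-stable lattice $\Theta\subset\Pi$ and let $\s=\Theta/\varpi\Theta$. By \eqref{rank} we have $D(\s)\ne0$, so $\s$ and $\Pi$ are infinite-dimensional. The $\pi_i$ are translates of one another, so each of them is infinite-dimensional too.

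Put $\Theta_i=\Theta\cap(\pi_1\oplus\cdots\oplus\pi_i)$. Since $\Theta_i\cap\varpi\Theta=\varpi\Theta_i$, the spaces $\s_i=\Theta_i/\varpi\Theta_i$ form an $H$-stable filtration of $\s$. The projection to $\pi_i$ identifies $\Theta_i/\Theta_{i-1}$ with a $ZH$-stable lattice $L_i\subset\pi_i$. Thus $\s_i/\s_{i-1}\cong L_i/\varpi L_i$, which is infinite-dimensional. If $H$ acted trivially on this space, then $ZH$ would act by a smooth character. An open subgroup would then act trivially, contrary to the admissibility of $\pi_i$, see \ref{adm}. Now Lemma~\ref{lem:rank} and \eqref{rank} give $r\le2$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{Main}
After a suitable finite extension of $E$, exactly one of the following holds, with $\pi$ and $\pi'$ absolutely irreducible:
\begin{enumerate}
\item[(a)] $|S_\opsi|=1$ and $\Pi|_H\cong\pi$;
\item[(b)] $|S_\opsi|=2$ and $\Pi|_H\cong\pi\oplus\pi'$, where $\pi\not\cong\pi'$;
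\item[(c)] $|S_\opsi|=4$ and $\Pi|_H\cong\pi\oplus\pi$.
\end{enumerate}
Case {\rm(c)} occurs if and only if $\psi$ is triply-imprimitive. In particular, Theorem~\ref{MainIntr} holds.
\end{theorem}

\begin{proof}
Collecting equivalent summands in Lemma~\ref{lem:ss}, write $\Pi|_H\cong\bigoplus_{j=1}^s\tau_j^{\oplus m_j}$ with the $\tau_j$ irreducible and pairwise inequivalent. By \ref{adm},
\[
   A:=\End_H(\Pi)\cong\prod_{j=1}^sM_{m_j}(\Delta_j),
\]
where the $\Delta_j=\End_H(\tau_j)$ are division algebras. The algebra $A$ is finite-dimensional by Lemma~\ref{lem:S} and Proposition~\ref{prop:end}, and a finite extension $E'/E$ replaces it by $A\otimes_EE'$. Passing to a splitting field of $A$ and decomposing anew, we may assume that every $\Delta_j$ equals $E$.

The $\tau_j$ are then absolutely irreducible. Indeed, for any finite $E'/E$ the representation $\tau_j\otimes_EE'$ is semisimple, by Lemma~\ref{lem:ss} over $E'$, and its endomorphism algebra is $E'$.

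Propositions~\ref{prop:end} and~\ref{prop:bound} now give the relations \eqref{two}:
\[
   \sum_jm_j^2=|S_\opsi|,\qquad\qquad\sum_jm_j\le2.
\]
Hence $(m_1,\dots,m_s)$ is $(1)$, $(1,1)$, or $(2)$, and these are the cases (a), (b), and (c). Finally, by Lemma~\ref{lem:S}, $\psi$ is triply-imprimitive exactly when $|S_\opsi|=4$.
\end{proof}

\begin{remark}
An extension of degree at most two is always enough. The proof only requires a splitting field of $A$. It also shows that, over the original field, $A$ is $E$, an \'etale quadratic algebra, or a quaternion algebra.
\end{remark}

\end{document}
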